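\documentclass[letterpaper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\T}{\mathsf T}
\newcommand{\Tf}{\mathsf T^{\mathrm f}}
\newcommand{\Q}{\mathfrak C}
\newcommand{\LL}{\mathfrak L}
\newcommand{\Hy}{\mathrm H}
\newcommand{\tp}{^{\top}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\diag}{diag}
\newcommand{\sHom}{\underline{\Hom}}

\begin{document}

\title{Classification of mobile Pauli stabilizer codes in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

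\begin{abstract}
A translation-invariant topological Pauli stabilizer code is mobile if its ground-state degeneracy on large tori stays bounded. We classify mobile codes on $d$-dimensional lattices of prime $p$-dimensional qudits up to finite-depth Clifford circuits, ancillas and coarse-graining, for every $d\ge2$ and every $p$, with no CSS assumption. Every such code is a stack of higher-form toric codes, their fermionic variants when $p=2$, and an invertible state. We determine exactly when two stacks are equivalent. For $d=3$ this proves a conjecture of Dua, Kim, Cheng and Williamson. The method is to replace a Lagrangian submodule by an alternating form modulo explicit moves, and to evaluate the remaining obstructions in Hermitian K-theory.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Translation-invariant Pauli stabilizer codes form one of the few classes of lattice models in which phases of matter can be classified rigorously. In two dimensions, every topological code on qudits of prime dimension is turned into a stack of toric codes by a finite-depth Clifford circuit \cite{Bombin,Haah2D}. In three dimensions this fails because of fracton models, whose degeneracy on tori is unbounded \cite{Haah2013}. Dua, Kim, Cheng and Williamson \cite{DKCW} conjectured that the structure theorem survives once fractons are excluded: a locality-preserving unitary should map the code to copies of the toric code, with bosonic or fermionic point charge.

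Much has been learned recently about this question and its higher-dimensional version. Ruba and Yang introduced the charge modules of a code and their braiding \cite{RY}, and Shirley, Wickenden, Yang, Beaudry and Hermele organized such data into a general theory of excitations \cite{SWYBH}. Yang and Yu used algebraic surgery to classify mobile codes up to gapped interfaces \cite{YY}, a relation under which the toric code is trivial. Decoupling by circuits was proved for classes of Calderbank--Shor--Steane (CSS) codes by Song \cite{Song} and by Li and Williamson \cite{LW}, and then for all mobile CSS codes by He, Wang, Song and Gu \cite{HWSG}. A CSS code is determined by a chain complex. A general code also carries commutation data, which account for fermionic statistics and for the states prepared by nontrivial quantum cellular automata (QCA) \cite{HFH,HaahQCA}. To our knowledge, the general case has remained open in every dimension above two.

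Our approach shares its Lagrangian viewpoint and its use of Hermitian K-theory with the work of Geiko and Hu on loops of Clifford unitaries \cite{GH}. They study unitaries through their action on Lagrangian submodules. They replace a loop of Lagrangians by a form, its Maslov index, which is well defined up to explicit moves and loses no information, and they compute the resulting group by Hermitian K-theory. Their Lagrangians are direct summands, so the corresponding states are invertible. We study a single Lagrangian that is not a direct summand. The role of the Maslov index is played by the commutation form of the operators that move excitations. The role of loops is played by the QCA that return a code to itself.

We now state the result. Let $\T_j$ be the toric code with qudits on the $j$-cells of $\Z^d$. For $p=2$ and $j<d/2$, let $\Tf_j$ be its variant whose $(j-1)$-dimensional excitation is fermionic. Put
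\begin{align}\label{eq:stack}
\T(n,\varepsilon)=\bigoplus_{1\le j\le d/2}\T_j^{\oplus(n_j-\varepsilon_j)}\oplus(\Tf_j)^{\oplus\varepsilon_j},
\qquad \varepsilon_j\in\{0,1\},\quad n_j\ge\varepsilon_j,
\end{align}
where $\varepsilon_j=0$ unless $p=2$ and $j<d/2$. Let $\Q(d,p)$ be the group of Clifford QCA modulo circuits and shifts, recalled in \eqref{eq:haah}. We prove that every mobile code is equivalent by a Clifford circuit to
\begin{align*}
\T(n,\varepsilon)\ \oplus\ \big(\text{the state prepared by a QCA of class } w\in\Q(d,p)\big).
\end{align*}
The code determines $n$ and $\varepsilon$. It also determines $w$, with exactly one exception: if $p=2$, $d=2m+1$ and $\varepsilon_m=1$, then both values of $w$ give the same phase. For qubits in three dimensions the complete list of phases is therefore
\begin{align*}
\T_1^{\oplus n},\qquad \T_1^{\oplus n}\oplus\mathsf{3F},\qquad \T_1^{\oplus n}\oplus\Tf_1\qquad(n\ge0),
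\end{align*}
where $\mathsf{3F}$ is the three-fermion Walker--Wang state of \cite{HFH}.

Section \ref{sec:review} sets up the formalism, and Section \ref{sec:prelim} collects facts about cubical chains and Hermitian K-theory. Section \ref{sec:lagr} shows that a Lagrangian is determined by an alternating form, and Section \ref{sec:forms} computes the groups in which such forms lie. In Section \ref{sec:interlude} we interpret that computation and construct the toric codes. The classification up to QCA is Theorem \ref{thm:qca}, and the classification up to circuits is Theorem \ref{thm:circuit}. Section \ref{sec:discussion} discusses what remains open.

Besides standard homological algebra, we rely on Haah's computation of $\Q(d,p)$ and on two theorems of Ranicki. They are stated below.

\section{Review of the stabilizer formalism}\label{sec:review}

We use the polynomial formalism of \cite{Haah2013}, arranged so that coarse-graining is automatic. Throughout, $k=\F_p$ and $d\ge2$.

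\textbf{Periodic modules.} For a subgroup $\Lambda\subset\Z^d$ of finite index, let $R_\Lambda=k[\Lambda]$. This Laurent polynomial ring has global dimension $d$, and its finitely generated projective modules are free \cite{Swan}. A \emph{module} is a finitely generated $R_\Lambda$-module for some $\Lambda$, and a \emph{map} is a $k$-linear map commuting with some $\Lambda$. We may shrink $\Lambda$ finitely many times in any argument, and we write $R$ for the current $R_\Lambda$.

The dual $M^*$ consists of the functionals $M\to k$ that vanish on all but finitely many translates of each element. It does not depend on $\Lambda$, and it is $\Hom_R(M,R)$ up to the involution of $R$. A \emph{form} on $M\times M'$ is a $\Lambda$-invariant $k$-bilinear function $\beta$ with $\beta(x,\cdot)\in M'^*$ for all $x$. Equivalently, it is the constant term of a sesquilinear $R$-valued form. We write $\beta\tp$ for the transpose, and call $\beta$ \emph{alternating} if $\beta(x,x)=0$ for all $x$. On a free module every alternating form equals $h-h\tp$ for some form $h$. Indeed, order the translates of a basis $\Lambda$-invariantly and take the upper triangular part.

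\textbf{Codes.} A periodic array of qudits spans a free module $F$. Its Pauli operators modulo phases form the \textbf{Pauli module} $\Hy(F)=F\oplus F^*$, with commutation form
\begin{align*}
\omega_0=h_0-h_0\tp,\qquad h_0\big((a,f),(a',f')\big)=f'(a).
\end{align*}
More generally, let $P$ be a free module with an alternating form $\omega$ that identifies $P$ with $P^*$. A submodule $L=L^\perp$ is a \textbf{Lagrangian}, and we call $(P,L)$ a \textbf{pair}. A Lagrangian is \textbf{split} if it is a direct summand. We always write
\begin{align*}
N=P/L,\qquad\text{so that $\omega$ identifies $L$ with $N^*$.}
\end{align*}
A \textbf{code} is a pair with $P=\Hy(F)$. Here $L$ is the stabilizer group, and $L=L^\perp$ is the condition of topological order. Two consistent choices of phases for the stabilizers differ by a layer of single-qudit Pauli operators, so we ignore phases. The \textbf{trivial code} $(\Hy(F),F^*)$ is a product state. Adding it replaces $N$ by $N\oplus F$.

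\subsection{Clifford QCA}
A Clifford QCA is an isometry of a Pauli module. Two pairs are \textbf{stably isometric} if, after adding trivial codes, an isometry carries one Lagrangian to the other. For codes we also say \textbf{QCA-equivalent}. We say \textbf{circuit-equivalent} if the isometry can be taken to be a periodic finite-depth circuit of local Clifford gates.

Clifford QCA modulo Clifford circuits and shifts, with ancillas and coarse-graining allowed, form an abelian group. Haah \cite{HaahQCA} proved that it is
\begin{align}\label{eq:haah}
\Q(d,p)\cong\begin{cases}\Z/2,& p=2,\ d\ge3\text{ odd},\\ W(\F_p),& p\text{ odd},\ d\equiv3\bmod4,\\ 0,&\text{otherwise},\end{cases}
\end{align}
where the Witt group $W(\F_p)$ has order four. The class $[U]\in\Q(d,p)$ is invariant under conjugation, so it is defined for isometries of any module isometric to a Pauli module.

Codes related by a QCA of class zero are circuit-equivalent. Indeed, a shift can be accompanied by the inverse shift on ancillas. The two together form a circuit of swaps, and the second fixes the trivial code.

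\subsection{Mobile codes}
The \textbf{charge modules} of a pair are $E^j=\Ext^j_R(N,R)$ for $j\ge1$. They describe $(j-1)$-dimensional excitations \cite{RY}. The pair is \textbf{mobile} if all of them are finite.

Choose a finite free resolution $F_\bullet\to L$ and form the complex
\begin{align}\label{eq:complex}
X=(\cdots\to F_1\to F_0\to P\to F_0^*\to F_1^*\to\cdots),
\end{align}
with $P$ in cohomological degree $0$. Its cohomology is $E^j$ in degree $j\ge1$ and zero elsewhere. Since $N$ embeds in $F_0^*$, we have $E^j=\Ext_R^{j+1}(F_0^*/N,R)$. Hence $E^j=0$ for $j\ge d$, and $E^{d-1}$ is supported at maximal ideals and is finite. Thus every two-dimensional code is mobile, and a three-dimensional code is mobile exactly when it has finitely many types of point charge.

\begin{lemma}\label{lem:bounded}
A $\Lambda$-periodic code is mobile if and only if the number $\kappa(n)$ of logical qudits on the torus $\Z^d/n\Lambda$ is bounded in $n$.
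\end{lemma}
\begin{proof}
Let $P$ have rank $2q$. Then $N$ has rank $q$, because $L\cong N^*$. Let $I_n$ be the kernel of $R\to k[\Lambda/n\Lambda]$. Counting stabilizers and counting logical operators give
\begin{align*}
\kappa(n)=\dim_k N/I_nN-qn^d=\tfrac12\dim_kH^0(X\otimes R/I_n).
\end{align*}
If the code is mobile, the Koszul resolution of $R/I_n$ gives
$2\kappa(n)\le\sum_j\dim\Tor_j(E^j,R/I_n)\le\sum_j\binom dj\dim E^j$.

Otherwise $N$ fails to be locally free at infinitely many maximal ideals $\mathfrak m$, and at each of them $N/\mathfrak mN$ has dimension greater than $q$ over $R/\mathfrak m$. The residue fields are finite, so any $r$ of these ideals contain a common $I_n$ with $n$ prime to $p$. Then $R/I_n$ is a product of fields, and $\kappa(n)\ge r$.
\end{proof}

\section{Algebraic preliminaries}\label{sec:prelim}

\subsection{The cubical complex}
Let $(K_\bullet,\partial)$ be the complex of finitely supported chains of the cubic lattice in $\R^d$, with coefficients in $k$. It is a free resolution of $k$ over every $R_\Lambda$. Its dual $(K^\bullet,\delta)$ is exact except in degree $d$, where summation over all cubes, $\int:K^d\to k$, identifies the cohomology with $k$. Put
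\begin{align*}
Z_j=\partial K_{j+1},\qquad S_j=K_j/Z_j,\qquad Z^j=\delta K^{j-1},\qquad S^j=K^j/Z^j .
\end{align*}
For $1\le j\le d-1$, the modules $Z_j$ and $Z^j$ are annihilators of each other.

The cubical cup product gives a form $\int a\cup a'$ on $K^j\times K^{d-j}$ that pairs cells bijectively, up to sign. By the Leibniz rule it identifies $K^j$ with $K_{d-j}$ and $Z^j$ with $Z_{d-j}$. In particular $S^j\cong S_{d-j}$. The cup product is graded commutative up to a local, translation-invariant chain homotopy. For $p=2$ we also use Steenrod's products, which satisfy $\cup_0=\cup$ and
\begin{align}\label{eq:steenrod}
\delta(a\cup_ia')=\delta a\cup_ia'+a\cup_i\delta a'+a\cup_{i-1}a'+a'\cup_{i-1}a .
\end{align}

Let $\Pi^j=\Hom(K_j,k)$ be the space of periodic cochains, of arbitrary period. The ring $H^*(\R^d/\Lambda;k)=\Ext^*_{R_\Lambda}(k,k)$ is generated in degree one, so restriction to $p\Lambda$ kills it in positive degrees. Therefore
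\begin{align}\label{eq:periodic}
H^0(\Pi)=k,\qquad H^j(\Pi)=0\quad(j>0).
\end{align}

\subsection{Hermitian K-theory}
For $\eta=\pm1$, an \emph{$\eta$-quadratic form} on a free module is a form $\psi$ modulo the forms $c-\eta c\tp$. It is nonsingular if $\psi+\eta\psi\tp$ is nonsingular. The form $h_0$ is called hyperbolic.

We write $\LL_n$ for the $4$-periodic quadratic L-groups \cite{Wall}. The groups $\LL_0$ and $\LL_2$ are the Witt groups for $\eta=1$ and $\eta=-1$. The group $\LL_3$ is the stable isometry group of the $(-1)$-quadratic form $h_0$, modulo commutators, isometries preserving $F^*$, and the Fourier gate on one qudit per cell. A split Lagrangian on which this quadratic form vanishes equals $UF^*$ for such an isometry $U$, and so has a class in $\LL_3$. Over the field $k$ a form of Witt class zero is hyperbolic, and each $\LL_n(\F_2)$ has order at most two.

The first result we quote is the splitting theorem for Laurent extensions. We need the version in which the summands are embedded by products with circles.

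\begin{theorem}[{\cite{RanickiII,RanickiSplit}}]\label{thm:split}
Fix a basis of $\Lambda$. For $J\subset\{1,\dots,d\}$, let $\Lambda_J$ be spanned by the corresponding basis vectors. Multiplication by the symmetric Poincar\'e complex of the torus with fundamental group $\Lambda_J$, followed by extension of scalars from $k[\Lambda_J]$, gives an isomorphism
\begin{align*}
\bigoplus_J\LL_{n-|J|}(k)\xrightarrow{\ \sim\ }\LL_n(R_\Lambda).
\end{align*}
\end{theorem}

We call the summand $J=\{1,\dots,d\}$ the \emph{top summand}. To describe it, let $b$ be a bilinear form on a finite-dimensional $k$-space $V$. Put $C^i=V\otimes K^i$ and $C_i=(C^i)^*$. Define a form $\psi$ on $C^i\times C^{d-i}$ and a map $\rho_b:C^i\to C_{d-i}$ by
\begin{align*}
\psi(v\otimes a,v'\otimes a')=b(v,v')\textstyle\int a\cup a',\qquad
(\rho_b x)(y)=\psi(x,y)+\eta(-1)^{i(d-i)}\psi(y,x).
\end{align*}
If $b$ is a nonsingular $\eta$-quadratic form, then for every $\Lambda$ the quadratic Poincar\'e complex $(C,\psi)$ is the product of $b$ with the torus $\R^d/\Lambda$ \cite[\S8]{RanickiATS}. Ranicki's instant surgery obstruction, applied to this complex, reads as follows.

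\begin{theorem}[{\cite[Proposition 4.3]{RanickiATS}}]\label{thm:instant}
Let $b$ be a nonsingular $\eta$-quadratic form.

\textup{(a)} Let $d=2m$ and $\eta=(-1)^{m+1}$. The form $\Psi((a,c),(a',c'))=\psi(a,a')+c'(\delta a)$ induces a nonsingular $(-1)$-quadratic form on the free module
\begin{align*}
P_b=(C^m\oplus C_{m+1})\big/\{(\delta a,(-1)^m\rho_ba+\partial c):a\in C^{m-1},\ c\in C_{m+2}\}.
\end{align*}
It represents the image of $b$ in the top summand of $\LL_2(R_\Lambda)$.

\textup{(b)} Let $d=2m+1$ and $p=2$. The image of $b$ in the top summand of $\LL_3(R_\Lambda)$ is represented by the split Lagrangian
\begin{align}\label{eq:ww}
W_b=\{(\delta a,\rho_ba+\partial c):a\in C^m,\ c\in C_{m+2}\}\subset\Hy(C^{m+1}).
\end{align}
\end{theorem}

\section{Lagrangians and alternating forms}\label{sec:lagr}

Present $N$ as $G/Z$ with $G$ free, and lift $G\to N$ to a map $f:G\to P$. Then $f^*\omega$ is an alternating form on $G$ that vanishes on $Z\times Z$. The next proposition says that this form, modulo the effect of changing $f$, determines the pair. Mobility is not needed.

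\begin{proposition}\label{prop:rigid}
Let $(P,L)$ and $(P',L')$ be pairs with the same quotient $N=G/Z$, and let $f,f'$ be lifts. Suppose that
\begin{align*}
f^*\omega-f'^*\omega'=h-h\tp\qquad\text{for a form $h$ with } h(G,Z)=0.
\end{align*}
Then there is an isometry $P\to P'$ taking $L$ to $L'$.
\end{proposition}
\begin{proof}
Each $h(g,\cdot)$ lies in $N^*\cong L'$. So there is a map $l:G\to L'$ with $\omega'(lg,f'g')=h(g,g')$. Since $L'$ is isotropic, $(f'+l)^*\omega'=f'^*\omega'+h-h\tp$. We may thus assume $f^*\omega=f'^*\omega'$.

Identify $L$ and $L'$ with $N^*$. The surjections $(g,\xi)\mapsto fg+\xi$ and $(g,\xi)\mapsto f'g+\xi$ from $G\oplus N^*$ onto $P$ and $P'$ pull $\omega$ and $\omega'$ back to the same form. As $\omega$ and $\omega'$ are nondegenerate, both kernels equal the radical of that form. The induced map $P\to P'$ is the required isometry.
\end{proof}

\begin{lemma}\label{lem:parabolic}
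A Clifford QCA that preserves a split Lagrangian has class zero.
\end{lemma}
\begin{proof}
By Proposition \ref{prop:rigid} with $Z=0$, we may conjugate and assume that the Lagrangian is $F^*\subset\Hy(F)$. The QCA is then the product of a map $(a,f)\mapsto(a,f+s(a,\cdot))$, with $s$ symmetric, and a map $g\oplus(g^*)^{-1}$. The first is a circuit of controlled-$Z$ and phase gates. Since $K_1(R)=R^\times$, the second is stably a product of controlled-NOT circuits, single-qudit gates and a shift.
\end{proof}

A \textbf{symmetry} of a code $\cC$ is a Clifford QCA that preserves the Lagrangian of $\cC$, after trivial codes are added. The classes of symmetries form a subgroup $I(\cC)\subset\Q(d,p)$, which depends only on the QCA-equivalence class of $\cC$.

\begin{lemma}\label{lem:orbits}
Applying a QCA to $\cC$ gives a bijection from $\Q(d,p)/I(\cC)$ to the set of circuit-equivalence classes of codes that are QCA-equivalent to $\cC$.
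\end{lemma}
\begin{proof}
We suppress ancillas. If $EU\cC=U'\cC$ for a circuit $E$, then $U'^{-1}EU$ is a symmetry of class $[U]-[U']$. Conversely, if $A$ is a symmetry of that class, then $U'AU^{-1}$ has class zero and carries $U\cC$ to $U'\cC$.
\end{proof}

For a mobile pair the module $N$ has a standard form. The splitting by coarse-graining in the next proof is the mechanism used for CSS codes in \cite{HWSG}.

\begin{proposition}\label{prop:module}
For a mobile pair there are free modules $F,F'$ such that
\begin{align*}
N\oplus F'\cong F\oplus\bigoplus_{j=1}^{d-1}E^j\otimes_kS_j .
\end{align*}
\end{proposition}
\begin{proof}
Shrink $\Lambda$ until it acts trivially on all $E^j$. We claim that, after further shrinking, the complex \eqref{eq:complex} is isomorphic to $\bigoplus_jE^j[-j]$ in the derived category. Suppose that the truncation $\tau_{<n}X$ has been split. The morphism attaching $E^n[-n]$ to it has components in $\Ext_R^{n-j+1}(E^n,E^j)$ with $j<n$. These are sums of copies of $\Ext_R^{n-j+1}(k,k)$, so the morphism vanishes on restriction to $p\Lambda$. The claim follows by induction.

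Hence $X$ is homotopy equivalent to the sum of the complexes $E^j\otimes K_\bullet$, where the $j$th complex has $K_j$ in degree $0$. Homotopy equivalent bounded free complexes become isomorphic after adding bounded contractible free complexes. Now take the cokernel of the differential into degree $0$. For a contractible complex this cokernel is projective, hence free.
\end{proof}

\section{Forms on the cubical complex}\label{sec:forms}

Propositions \ref{prop:rigid} and \ref{prop:module} reduce the study of mobile pairs to that of forms on chains. Let $D^{i,j}$ be the space of forms on $K_i\times K_j$. It carries commuting differentials $\delta'\beta=\beta(\partial\cdot,\cdot)$ and $\delta''\beta=\beta(\cdot,\partial\cdot)$. Since $D^{i,j}=\Hom(K_j,K^i)$ and $K_j$ is free, the sequence
\begin{align}\label{eq:rows}
0\to D^{0,j}\xrightarrow{\delta'}\cdots\xrightarrow{\delta'}D^{d,j}\xrightarrow{\int'}\Pi^j\to0
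\end{align}
is exact, where $\int'$ sums over the first argument. The same holds for $\delta''$ and $\int''$. In analogy with Aeppli and Bott--Chern cohomology, define subquotients of $D^{i,j}$ by
\begin{align*}
A^{i,j}=\frac{\ker\delta'\delta''}{\ker\delta'+\ker\delta''}\quad(0\le i,j<d),\qquad
B^{i,j}=\frac{\ker\delta'\cap\ker\delta''}{\im\delta'\delta''}\quad(1\le i,j<d).
\end{align*}
The first numerator consists of the forms vanishing on $Z_i\times Z_j$. The second consists of the forms on $S_i\times S_j$.

\begin{lemma}\label{lem:AB}
$A^{i,j}$ is $k$ if $i+j=d$ and zero otherwise. $B^{i,j}$ is $k$ if $i+j=d+1$ and zero otherwise.
\end{lemma}
\begin{proof}
By \eqref{eq:rows} and \eqref{eq:periodic}, the total complex of $D$ has cohomology $k$ in degree $d$ and zero elsewhere. Taking the $(i,j)$ component of a total cocycle defines a map $H^{i+j}(\operatorname{Tot}D)\to A^{i,j}$. We show that it is bijective.

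If $\delta'\delta''\beta=0$, then $\delta'\beta$ is $\delta''$-closed. Since $j<d$, it equals $\delta''\beta_1$ for some $\beta_1\in D^{i+1,j-1}$, and $\delta'\beta_1$ is again $\delta''$-closed. Continuing in this way, and likewise in the other direction, extends $\beta$ to a total cocycle once signs are adjusted.

Suppose next that the $(i,j)$ component of a total cocycle lies in $\ker\delta'+\ker\delta''=\im\delta'+\im\delta''$. Subtract a coboundary to make this component zero. The cocycle is then a sum of two cocycles, one with all second indices below $j$ and one with all first indices below $i$. In the first, the component with the largest second index is $\delta''$-closed, hence $\delta''$-exact, and subtracting a coboundary removes it. By induction the first cocycle is a coboundary. The second is treated symmetrically.

Finally, exactness of rows and columns shows that $\delta':A^{i-1,j}\to B^{i,j}$ is an isomorphism.
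\end{proof}

Write $\sHom$ for maps modulo those that factor through a free module.

\begin{corollary}\label{cor:stablehom}
For $1\le i,j<d$, the space $\sHom(S_i,S_j)$ is zero if $i\ne j$. For $i=j$ it is one-dimensional, spanned by the identity.
\end{corollary}
\begin{proof}
A map $S_i\to S^{d-j}$ is induced by a map $K_i\to K^{d-j}$, that is, by a form $\beta\in D^{i,d-j}$ with $\delta'\delta''\beta=0$. The map is zero exactly when $\delta''\beta=0$. It factors through a free module exactly when it lifts to $S_i\to K^{d-j}$, that is, when $\beta\in\ker\delta'+\ker\delta''$. So $\sHom(S_i,S_j)\cong A^{i,d-j}$.
\end{proof}

For the diagonal blocks we need two more groups. For $1\le j<d$, put
\begin{align*}
\Gamma_j=\frac{\{\beta\in D^{j,j}\text{ alternating},\ \delta'\delta''\beta=0\}}{\{h-h\tp:\delta''h=0\}},\qquad
\Sigma_j=\frac{\{\text{symmetric forms on }S_j\}}{\{\delta'\delta''g: g\in D^{j-1,j-1}\text{ symmetric}\}} .
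\end{align*}
The formula $h\mapsto h-h\tp$ defines a map $\nu:A^{j,j}\to\Gamma_j$.

When $p=2$, a symmetric form $g$ on $K_j$ has a diagonal $\diag g\in\Pi^j$, the linear function $c\mapsto g(c,c)$. It satisfies $\diag\delta'\delta''g=\delta\diag g$. Each $t\in\Pi^j$ equals $\diag g_t$ for a unique form $g_t$ that is diagonal in the basis of cells.

\begin{lemma}\label{lem:sequences}
For $p=2$ and $2\le j<d$ there are exact sequences
\begin{align*}
A^{j-1,j-1}\xrightarrow{\nu}\Gamma_{j-1}\xrightarrow{\alpha}\Sigma_j\to B^{j,j},\qquad
B^{j,j}\xrightarrow{w\mapsto w+w\tp}\Sigma_j\xrightarrow{\iota}\Gamma_j\to A^{j,j}.
\end{align*}
\end{lemma}
\begin{proof}
The unlabelled maps forget the symmetry. Define $\alpha(h+h\tp)=\delta'\delta''h$. This form is symmetric because $\delta'\delta''(h+h\tp)=0$. The map is well defined because $h$ is unique up to a symmetric form, and $\delta''h=0$ implies $\delta'\delta''h=0$. If $\delta'\delta''h=\delta'\delta''g$ with $g$ symmetric, then $h+h\tp=\nu(h+g)$. If a symmetric form equals $\delta'\delta''h$ for some $h$, then it is $\alpha(h+h\tp)$. Consecutive maps clearly compose to zero, so the first sequence is exact.

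Let $s$ be symmetric on $S_j$. Then $\diag s$ is a cocycle, so it equals $\delta t$ by \eqref{eq:periodic}. The form $s+\delta'\delta''g_t$ is an alternating representative of the class of $s$, and we let $\iota(s)$ be its class in $\Gamma_j$. To see that $\iota$ is well defined, let $g$ be symmetric with $\delta'\delta''g$ alternating. Then $\diag g$ is a cocycle of degree $j-1\ge1$, so it equals $\delta t'$. Thus $g+\delta'\delta''g_{t'}=h+h\tp$ for some $h$, and $\delta'\delta''g=\delta'\delta''h+(\delta'\delta''h)\tp$ is zero in $\Gamma_j$.

Again consecutive maps compose to zero. If a form $s$ on $S_j$ equals $h+h\tp$ with $\delta''h=0$, then $\delta'h=\delta's+(\delta''h)\tp=0$, so $s$ comes from $B^{j,j}$. If an alternating $\beta$ equals $a+b$ with $\delta'a=0$ and $\delta''b=0$, then the equivalent form $\beta+b+b\tp=a+b\tp$ is alternating and $\delta'$-closed. It is therefore a form on $S_j$.
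\end{proof}

\begin{proposition}\label{prop:gamma}
Let $1\le j<d$.

\textup{(a)} If $p$ is odd or $2j\ge d$, then $\nu:A^{j,j}\to\Gamma_j$ is onto. In these cases $\Gamma_j=0$ unless $2j=d$.

\textup{(b)} If $2j>d+1$, then $\Sigma_j=0$.

\textup{(c)} If $p=2$ and $2j<d$, then $\Gamma_j\cong\F_2$, and the generator is represented by an alternating form $\varphi_j$ on $S_j$.
\end{proposition}
\begin{proof}
For odd $p$, parts (a) and (b) follow from Lemma \ref{lem:AB} by dividing by two. Let $p=2$.

We first prove (a) for $j=d-1$. Let $h+h\tp$ represent a class in $\Gamma_{d-1}$, and put $s=\delta'\delta''h$, a symmetric element of $D^{d,d}$. By \eqref{eq:periodic} we can add a diagonal form to $h$ so that $s$ becomes alternating, say $s=w+w\tp$. From $\int's=0$ we get $\int'w=\int''w$. Adding a diagonal form to $w$ makes both zero. Then $w=\delta'a$ by \eqref{eq:rows}, and $\int''a\in\Pi^{d-1}$ is a cocycle. By \eqref{eq:periodic} and the surjectivity of $\int''$, it equals $\int''\delta'a_0$ for some $a_0\in D^{d-2,d}$. Hence $a+\delta'a_0=\delta''g$ for some $g$, and $w=\delta'\delta''g$. Now $h+g+g\tp$ lies in $\ker\delta'\delta''$, and $\nu$ sends it to $h+h\tp$.

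Suppose that (a) holds for some $j$ with $2j\ge d+2$. Then $\Gamma_j=0$ and $B^{j,j}=0$. The second sequence of Lemma \ref{lem:sequences} gives $\Sigma_j=0$, and the first gives (a) for $j-1$. Descending induction proves (a) and (b).

For $2\le j<d/2$, the outer terms of both sequences vanish, so $\iota\alpha:\Gamma_{j-1}\to\Gamma_j$ is an isomorphism. It remains to treat $j=1$ and $d\ge3$. Since $A^{1,1}=0$, the last argument in the proof of Lemma \ref{lem:sequences} represents every class by an alternating form $s$ on $S_1$. Since $B^{1,1}=0$, we have $s=\delta'\delta''g$. The map $\delta'\delta''$ is injective on $D^{0,0}$, so $g$ is unique and symmetric. The cocycle $\diag g\in\Pi^0$ is a constant.

If this constant is zero, then $g=h+h\tp$, and $s$ is trivial in $\Gamma_1$. Conversely, let $s=h+h\tp$ with $\delta''h=0$. Then $\delta'h=0$ as before, so $h=\delta'\delta''g_0$, and $g=g_0+g_0\tp$ has zero diagonal. The constant $1$ is attained by the standard dot product on $K_0$. Thus $\Gamma_1\cong\F_2$.
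\end{proof}

\section{An interlude on toric codes}\label{sec:interlude}

The groups just computed have a physical meaning. A map $S_j\to N$ lifts to a map $f:K_j\to P$. This assigns a Pauli operator to each $j$-cell in such a way that closed $j$-chains give stabilizers. The operator of an open chain therefore creates an excitation along its boundary. The group $A^{j,d-j}$ records the braiding of two such excitations, and $\Gamma_j$ records the statistics of one. For $j=1$ the proof above gives
\begin{align*}
\varphi_1(c,c')=\partial c\cdot\partial c' .
\end{align*}
Two edge operators then anticommute exactly when the edges share one vertex. This is the fermionic hopping algebra of Levin and Wen \cite{LevinWen}. Each further $\varphi_j$ is obtained from $\varphi_{j-1}$ by the explicit map $\iota\alpha$.

\textbf{Toric codes.} The code $\T_j$ has Pauli module $\Hy(K_j)=K_j\oplus K^j$ and Lagrangian $Z_j\oplus Z^j$. Its quotient is
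\begin{align*}
N=S_j\oplus S^j\cong S_j\oplus S_{d-j}.
\end{align*}
Both $K_j$ and $K^j$ are split Lagrangians.

\textbf{Fermionic toric codes.} Let $p=2$ and $j<d/2$. Give $K_j\oplus K^j$ the form $\omega_0+\varphi_j$, where $\varphi_j$ acts on the first summand. Since $Z_j$ lies in the radical of $\varphi_j$, the submodule $Z_j\oplus Z^j$ is still a Lagrangian, with the same quotient $N$. The summand $K^j$ is still a split Lagrangian.

Fix $h$ with $\varphi_j=h-h\tp$. The map $(a,f)\mapsto(a,f+h(\cdot,a))$ is an isometry onto the standard Pauli module $\Hy(K_j)$, and it turns this pair into a code $\Tf_j$. We keep the twisted coordinates in the proofs. Stabilizer models with such higher statistics have been built from higher cup products; see \cite{Feng} and the references there.

\section{Classification up to QCA}\label{sec:qca}

\subsection{Braiding and statistics}
For a mobile pair, put $V_j=\sHom(S_j,N)$ for $1\le j<d$. By Proposition \ref{prop:module} and Corollary \ref{cor:stablehom}, adding a trivial code gives
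\begin{align}\label{eq:standard}
N=F\oplus\bigoplus_jV_j\otimes S_j=G/Z,\qquad G=F\oplus\bigoplus_jV_j\otimes K_j,\quad Z=\bigoplus_jV_j\otimes Z_j .
\end{align}
For $v\in V_i$ and $v'\in V_j$, choose lifts $f_v:K_i\to P$ and $f_{v'}:K_j\to P$, and define
\begin{align*}
\langle v,v'\rangle=[\omega(f_v\cdot,f_{v'}\cdot)]\in A^{i,j},\qquad\theta(v)=[f_v^*\omega]\in\Gamma_i .
\end{align*}

These classes do not depend on the lifts. Two choices of $f_v$ differ by the sum of a map $l$ with values in $L$ and a map $f_0$ vanishing on $Z_i$. The forms $\omega(l\cdot,f_{v'}\cdot)$ and $\omega(f_0\cdot,f_{v'}\cdot)$ lie in $\ker\delta''$ and $\ker\delta'$, respectively. This handles the pairing and the cross terms in $\theta$. Moreover $l^*\omega=0$, and writing $\omega=h-h\tp$ on $P$ shows that $f_0^*\omega$ is trivial in $\Gamma_i$.

We call $(V_\bullet,\langle\,,\rangle,\theta)$ the \textbf{data} of the pair. They are invariant under stable isometry. For $v,v'\in V_j$ we have
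\begin{align}\label{eq:quadratic}
\theta(v+v')=\theta(v)+\theta(v')+\nu\langle v,v'\rangle,
\end{align}
and $\langle v,v\rangle$ is the image of $\theta(v)$ in $A^{j,j}$.

\begin{proposition}\label{prop:complete}
Mobile pairs with isomorphic data are stably isometric.
\end{proposition}
\begin{proof}
Add trivial codes so that both quotients have the form \eqref{eq:standard} with the same $F$, and identify them by the given isomorphism of data. Choose bases of the $V_j$, so that $G$ is a sum of $F$ and copies of the $K_j$. Let $\beta=f^*\omega-f'^*\omega'$. We construct the form $h$ of Proposition \ref{prop:rigid} block by block.

A diagonal block on a copy of $K_j$ is zero in $\Gamma_j$, which is the required condition. A block between two distinct copies $K_i$ and $K_j$ is zero in $A^{i,j}$. It therefore equals $a+b$ with $\delta'a=0$ and $\delta''b=0$, and $h=b-a\tp$ accounts for it and for the opposite block. The blocks involving $F$ can be written as $h-h\tp$ with $h$ supported on $G\times F$, and such an $h$ vanishes on $G\times Z$.
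\end{proof}

\begin{lemma}\label{lem:perfect}
The pairings $V_j\times V_{d-j}\to A^{j,d-j}\cong k$ are perfect.
\end{lemma}
\begin{proof}
Suppose that $v\in V_j$ pairs trivially with $V_{d-j}$. By Lemma \ref{lem:AB} it pairs trivially with every $V_i$. So the form $\omega(f_v\cdot,f\cdot)$ on $K_j\times G$ equals $a+b$, with $a(Z_j,G)=0$ and $b(K_j,Z)=0$. Write $b=\omega(l\cdot,f\cdot)$ with $l:K_j\to L$. For $z\in Z_j$, the element $(f_v-l)z$ lies in $L$ and is orthogonal to $f(G)$. It is thus orthogonal to $P=f(G)+L$, and so it is zero. Hence $v$ factors through the free module $P$, and $v=0$. The same argument applies to $V_{d-j}$.
\end{proof}

\subsection{The middle dimension}
Let $j<d/2$. By \eqref{eq:quadratic} and Proposition \ref{prop:gamma}, $\theta$ vanishes on $V_{d-j}$ and is a linear functional on $V_j$, which is zero for odd $p$. Put $n_j=\dim V_j$. Put $\varepsilon_j=1$ if this functional is nonzero, and $\varepsilon_j=0$ otherwise.

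Choose a basis of $V_j$ with at most one vector outside $\ker\theta$, and take the dual basis of $V_{d-j}$. This identifies the data in degrees $j$ and $d-j$ with those of $\T_j^{\oplus(n_j-\varepsilon_j)}\oplus(\Tf_j)^{\oplus\varepsilon_j}$.

When $d$ is even, the degree $d/2$ remains. Here we must use that $P$ is a Pauli module. For $d=2$ the next statement is the absence of chirality proved in \cite{HFH,Haah2D}. The relation between mobile codes and algebraic surgery was brought out in \cite{YY}.

\begin{proposition}\label{prop:middle}
Let $d=2m$. The data of a mobile code in degree $m$ are those of $\T_m^{\oplus n_m}$ for some $n_m$.
\end{proposition}
\begin{proof}
Identify $K_m$ with $K^m$, and put $u(a,a')=\int a\cup a'$ and $\eta=(-1)^{m+1}$. In the proof of Corollary \ref{cor:stablehom}, the form $u$ corresponds to an isomorphism, so $[u]$ generates $A^{m,m}$. Graded commutativity gives $[u\tp]=-\eta[u]$. Since $\nu[u\tp]=-\nu[u]$, it follows that $(1-\eta)\nu[u]=0$.

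Choose a basis $v_1,v_2,\dots$ of $V=V_m$. By Proposition \ref{prop:gamma}(a) there is an upper triangular bilinear form $b$ on $V$ with $\theta(v_i)=b(v_i,v_i)\nu[u]$, and with $\langle v_i,v_j\rangle=b(v_i,v_j)[u]$ for $i<j$. Then, for all $v,v'\in V$,
\begin{align}\label{eq:bdata}
\langle v,v'\rangle=(b+\eta b\tp)(v,v')\,[u],\qquad\theta(v)=b(v,v)\,\nu[u].
\end{align}
These expressions depend only on the $\eta$-quadratic form defined by $b$. That form is nonsingular by Lemma \ref{lem:perfect}.

Take the module $P_b$ of Theorem \ref{thm:instant}(a) with the alternating form $\Psi-\Psi\tp$, and let $L_b$ be the image of $C_{m+1}$. It is isotropic. An element $(a,c)$ orthogonal to it has $\delta a=0$, hence $a=\delta a_0$, and so lies in $L_b$. Thus $(P_b,L_b)$ is a pair with quotient $V\otimes S^m$. The lift $a\mapsto(a,0)$ gives the form $b\otimes u-(b\otimes u)\tp$, so the data of this pair are \eqref{eq:bdata}.

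By Proposition \ref{prop:complete}, our code is stably isometric to the sum of $(P_b,L_b)$ and codes $\T_j$, $\Tf_j$ with $j<m$. Consequently, over some $R_\Lambda$, there is an isometry of alternating forms
\begin{align*}
P_b\oplus\Hy(F_1)\cong\Hy(F_2).
\end{align*}
Under it, the quadratic form $\Psi\oplus h_0$ differs from $h_0$ by a symmetric form. Modulo forms $c+c\tp$, a symmetric form on a free module is zero if $p$ is odd, and is diagonal with constant entries if $p=2$. So the class of $P_b$ in $\LL_2(R_\Lambda)$ is extended from $k$, and it lies in the summand $J=\emptyset$. It is also the image of $b$ in the top summand. By Theorem \ref{thm:split}, $b$ has Witt class zero and is hyperbolic.

Thus $V$ is an orthogonal sum of planes, each with a basis $e,e'$ such that $\theta(e)=\theta(e')=0$ and $\langle e,e'\rangle=[u]$. The code $\T_m$ has exactly these data, because $K_m$ and $K^m$ are isotropic and its pairing is perfect.
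\end{proof}

\begin{theorem}\label{thm:qca}
For every prime $p$ and every $d\ge2$, each mobile code is QCA-equivalent to exactly one of the codes $\T(n,\varepsilon)$ in \eqref{eq:stack}.
\end{theorem}
\begin{proof}
We have found $n$ and $\varepsilon$ for which the data agree, so Proposition \ref{prop:complete} applies. For uniqueness, note that $\dim V_j$ is $n_j$ for $j<d/2$ and $2n_j$ for $j=d/2$. For $j<d/2$, the number $\varepsilon_j$ records whether $\theta$ vanishes on $V_j$.
\end{proof}

For $d=3$ this is the statement conjectured in \cite{DKCW}.

\section{Classification up to circuits}\label{sec:circuits}

By Lemma \ref{lem:orbits}, it remains to compute $I(\T(n,\varepsilon))$. By \eqref{eq:haah} we may assume that $d=2m+1$.

\subsection{Symmetries of a code}
Let $(P,L)$ be any code, and write $\bar x\in N$ for the class of $x\in P$. A symmetric form $s$ on $N$ defines a symmetry
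\begin{align*}
U_sx=x+u_s\bar x,\qquad u_s:N\to L,\quad\omega(u_s\bar x,x')=s(\bar x,\bar x').
\end{align*}
We have $U_sU_{s'}=U_{s+s'}$. A symmetry that induces the identity on $N$ also fixes $L\cong N^*$ pointwise, so it equals some $U_s$.

\begin{lemma}\label{lem:triangular}
Let $F$ be free, and let $r:F\to N$ and $t:N\to F$ be maps. The automorphisms $\left(\begin{smallmatrix}1&r\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\t&1\end{smallmatrix}\right)$ of $N\oplus F$, and $1\oplus g$ for $g\in\mathrm{GL}(F)$, are induced by symmetries of $(P\oplus\Hy(F),L\oplus F^*)$ of class zero.
\end{lemma}
\begin{proof}
Lift $r$ to $\tilde r:F\to P$, and write $\tilde r^*\omega=h-h\tp$. Define $\hat t:F^*\to L$ by $\omega(\hat tf,x)=f(t\bar x)$. On $P\oplus F\oplus F^*$ consider the Eichler transformations
\begin{align*}
(x,y,f)&\mapsto\big(x+\tilde ry,\ y,\ f+\omega(x,\tilde r\,\cdot)+h(y,\cdot)\big),\\
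(x,y,f)&\mapsto\big(x+\hat tf,\ y+t\bar x,\ f\big).
\end{align*}
Direct substitution shows that both are isometries. They preserve $L\oplus F^*$ and induce the two triangular matrices. If $M$ is a split Lagrangian of $P$, the first preserves $M\oplus F^*$ and the second preserves $M\oplus F$. The isometry $1\oplus g\oplus(g^*)^{-1}$ preserves both. Now apply Lemma \ref{lem:parabolic}.
\end{proof}

\begin{lemma}\label{lem:reduce}
If a symmetry $U$ induces the identity in $\sHom(N,N)$, then $[U]=[U_s]$ for some symmetric form $s$, after adding a trivial code.
\end{lemma}
\begin{proof}
The automorphism of $N$ induced by $U$ is $1+rt$, with $r$ and $t$ as above. We have
\begin{align*}
\begin{pmatrix}1&-r\\0&1\end{pmatrix}\begin{pmatrix}1+rt&0\\0&1\end{pmatrix}\begin{pmatrix}1&0\\t&1\end{pmatrix}
=\begin{pmatrix}1&0\\t&1\end{pmatrix}\begin{pmatrix}1&0\\0&1+tr\end{pmatrix}\begin{pmatrix}1&-r\\0&1\end{pmatrix}.
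\end{align*}
So $1+tr$ is invertible, and by Lemma \ref{lem:triangular} the automorphism $(1+rt)\oplus1$ is induced by a symmetry $E$ of class zero. Then $E^{-1}(U\oplus1)$ induces the identity on $N\oplus F$.
\end{proof}

The symmetry $U_s$ is joined to the identity by the algebraic path $U_{Ts}$, an isometry over $R[T]$. For odd $p$, Geiko and Hu show that a path starting at the identity is stably a product of elementary and hyperbolic unitaries \cite[\S4]{GH}. Hence $[U_s]=0$ for every code when $p$ is odd. For qubits this conclusion will turn out to be false. We use instead two criteria that hold for all $p$.

\begin{lemma}\label{lem:criteria}
We have $[U_s]=0$ in each of the following cases.

\textup{(a)} The form $s$ vanishes on $\bar M\times\bar M$, where $\bar M$ is the image of a split Lagrangian $M\subset P$.

\textup{(b)} The form $s$ is the pullback of a symmetric form $g$ along a map $t:N\to F$ to a free module.
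\end{lemma}
\begin{proof}
In case (a), $u_s\bar M\subset M^\perp=M$. So $U_s$ preserves $M$, and Lemma \ref{lem:parabolic} applies.

In case (b), add the trivial code on $F$. Let $s'$ be the pullback of $g$ along the map $N\oplus F\to F$, $(\bar x,y)\mapsto t\bar x+y$. By Lemma \ref{lem:triangular}, $U_{s'}$ is conjugate to $U_{0\oplus g}$. Both $0\oplus g$ and $s'-(s\oplus0)$ vanish on $N\times N$. So (a) applies to them, with $M\oplus F^*$ for any split Lagrangian $M$ of $P$. Hence $[U_s]=[U_{s'}]=0$.
\end{proof}

\begin{proposition}\label{prop:inertia}
The group $I(\T(n,\varepsilon))$ is zero if $\varepsilon_m=0$, and it equals $I(\Tf_m)$ if $\varepsilon_m=1$.
\end{proposition}
\begin{proof}
Let $U$ be a symmetry of $\T(n,\varepsilon)$ plus the trivial code on $F$. In twisted coordinates the Pauli module is $Y\oplus Y^*$, with $Y=F\oplus\bigoplus_{j\le m}V_j\otimes K_j$. For $p=2$, the form $\omega_0$ is twisted on $V_j\otimes K_j$ by
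\begin{align*}
(v\otimes c,v'\otimes c')\mapsto\theta(v)\theta(v')\varphi_j(c,c').
\end{align*}

The symmetry $U$ acts on each $V_j$ by an automorphism $g_j$ preserving $\theta$. So the $g_j$ with $j\le m$ define an automorphism $g$ of $Y$ that preserves the twist. Then $g\oplus(g^*)^{-1}$ is a symmetry. It preserves $Y^*$, so it has class zero. Dividing $U$ by it, we may assume that $g_j=1$ for $j\le m$, and then for all $j$ by Lemma \ref{lem:perfect}. By Corollary \ref{cor:stablehom} and Lemma \ref{lem:reduce}, we may assume that $U=U_s$, after enlarging $F$.

The module $N$ is the sum of $F$ and of one $S_j\oplus S^j$ for each toric code in the stack. Decompose $s$ into diagonal blocks and symmetric pairs of off-diagonal blocks. The class $[U_s]$ is additive in $s$, so we may treat these pieces separately.

The split Lagrangian $Y^*$ maps onto the sum of the $S^j$. By Lemma \ref{lem:criteria}(a), a piece involving $F$ or some $S_j$ contributes zero. In a bosonic summand $\T_j$ we may replace $K^j$ by $K_j$ and obtain another split Lagrangian. So a piece involving the $S^j$ of a bosonic summand also contributes zero.

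There is at most one fermionic summand for each $j\le m$. Recall that $S^j\cong S_{d-j}$. For $i\ne j$ we have $(d-i)+(d-j)>d+1$, so $B^{d-i,d-j}=0$. For $j<m$ we have $\Sigma_{d-j}=0$ by Proposition \ref{prop:gamma}(b). In both cases the piece is pulled back along $\partial$ from a symmetric form on a free module, and Lemma \ref{lem:criteria}(b) applies.

Only the diagonal block on the module $S^m$ of $\Tf_m$ remains. It is absent if $\varepsilon_m=0$, and otherwise it defines a symmetry of $\Tf_m$ alone. Conversely, a symmetry of a summand is a symmetry of the stack.
\end{proof}

\subsection{Absorption of the invertible state}
We finish by computing $I(\Tf_m)$. In three dimensions the answer is anticipated by \cite{Shirley3D,FH}, where the three-fermion QCA is expressed as a phase depending on the flux loops of a gauge theory with fermionic charge. The Lagrangians \eqref{eq:ww} are higher-dimensional Walker--Wang models; compare \cite{Sun}.

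\begin{lemma}\label{lem:ww}
Let $p=2$. For every bilinear form $b$, possibly singular, \eqref{eq:ww} defines a mobile code $W_b$. If $b$ and $b'$ give isomorphic quadratic forms, then a circuit maps $W_b$ to $W_{b'}$.
\end{lemma}
\begin{proof}
For $a,a'\in C^m$, the Leibniz rule gives $\psi(\delta a,a')=\psi(a,\delta a')$. It follows that $W_b$ is isotropic. Let $(y,f)$ be orthogonal to $W_b$. Then $\delta y=0$, so $y=\delta a$, because $m+1<d$. Subtracting $(\delta a,\rho_ba)$ leaves an element $(0,f')$ with $\partial f'=0$, so $f'\in\partial C_{m+2}$. Thus $W_b$ is a Lagrangian. Its quotient is an extension of $V\otimes S^{m+1}$ by $V^*\otimes S_{m+1}$, so the charge modules are finite.

A change of basis of $V$ is an on-site Clifford gate. It remains to compare $b$ with $b+c+c\tp$. Define a symmetric form on $C^{m+1}$ by
\begin{align*}
s(v\otimes y,v'\otimes y')=c(v,v')\textstyle\int y\cup_1y'+c(v',v)\int y'\cup_1y .
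\end{align*}
For $a\in K^m$ and a cocycle $y\in K^{m+1}$, formula \eqref{eq:steenrod} gives
\begin{align*}
\textstyle\int(a\cup y+y\cup a)=\int\delta a\cup_1y=\int y\cup_1\delta a .
\end{align*}
So for $x\in C^m$, the functional $\rho_{c+c\tp}x+s(\delta x,\cdot)$ vanishes on cocycles and lies in $\partial C_{m+2}$. The circuit $(y,f)\mapsto(y,f+s(y,\cdot))$ therefore maps $W_b$ to $W_{b+c+c\tp}$.
\end{proof}

\begin{proposition}\label{prop:absorb}
For $p=2$ and $d=2m+1$, we have $I(\Tf_m)=\Q(d,2)$.
\end{proposition}
\begin{proof}
The defining relations of $\LL_3$ hold in $\Q(d,2)$, by Lemma \ref{lem:parabolic}. So there are homomorphisms $\chi_\Lambda:\LL_3(R_\Lambda)\to\Q(d,2)$.

Every class $w$ lies in the image of some $\chi_\Lambda$. To see this, represent $w$ by a $\Lambda$-periodic QCA $U$. Composing with one gate in each unit cell, we may assume that the matrix of $U$ becomes the identity when all translations are set to $1$. The form $g=U^*h_0-h_0$ is symmetric. Hence $g(x,x)=\sum_{\lambda\in\Lambda}g(x,\lambda x)$, because the terms of opposite translations cancel. This sum is a value of $g$ with all translations set to $1$, so it is zero. Thus $g=c+c\tp$ for some $c$, and $U$ preserves the quadratic form $h_0$.

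Next, $\chi_\Lambda$ kills every summand in Theorem \ref{thm:split} except the top one. An element of such a summand is represented by an isometry $U_0$ over $k[\Lambda_J]$, where $J$ omits some basis vector. After doubling that vector, the same QCA is the extension of $U_0\oplus U_0$. This is zero in $\LL_3(k[\Lambda_J])$, which has exponent at most two by the splitting theorem.

By Theorem \ref{thm:instant}(b), there are therefore a nonsingular form $b$ and a QCA $U_b$ of class $w$ that takes the trivial code to $W_b$. Let $b_0$ be a hyperbolic form on the same space with $b_0+b_0\tp=b+b\tp$. The corresponding QCA $U_{b_0}$ has class $\chi_\Lambda(0)=0$.

The function $\ell(v)=b(v,v)+b_0(v,v)$ is linear. Let $b_1(z,z')=zz'$ on $\F_2$. The identity
\begin{align*}
b(v,v)+z^2=b_0(v,v)+(z+\ell(v))^2
\end{align*}
shows that $b\oplus b_1$ and $b_0\oplus b_1$ give isomorphic quadratic forms. By Lemma \ref{lem:ww}, a circuit $E$ maps $W_b\oplus W_{b_1}$ to $W_{b_0}\oplus W_{b_1}$. Then $(U_{b_0}\oplus1)^{-1}E(U_b\oplus1)$ is a symmetry of $W_{b_1}$ of class $w$. Since $W_{b_1}$ is mobile, Theorem \ref{thm:qca} and Proposition \ref{prop:inertia} give $w\in I(W_{b_1})\subset I(\Tf_m)$.
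\end{proof}

\begin{theorem}\label{thm:circuit}
Let $p$ be prime and $d\ge2$. For $w\in\Q(d,p)$, let $\mathsf I_w$ be the image of a trivial code under a QCA of class $w$. Every mobile code is circuit-equivalent to some $\T(n,\varepsilon)\oplus\mathsf I_w$. Two such codes, with labels $(n,\varepsilon,w)$ and $(n',\varepsilon',w')$, are circuit-equivalent if and only if $(n,\varepsilon)=(n',\varepsilon')$ and at least one of the following holds:

\textup{(a)} $w=w'$;

\textup{(b)} $p=2$, $d=2m+1$ and $\varepsilon_m=1$.
\end{theorem}
\begin{proof}
Combine Theorem \ref{thm:qca} and Lemma \ref{lem:orbits} with Propositions \ref{prop:inertia} and \ref{prop:absorb}. In Lemma \ref{lem:orbits}, represent $w$ by a QCA acting only on ancillas.
\end{proof}

\section{Discussion}\label{sec:discussion}

We have classified, up to Clifford circuits, the translation-invariant topological stabilizer codes on prime qudits whose degeneracy is bounded. We close with one consequence and the limits of the result.

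\textbf{1.} A mobile code is QCA-equivalent to a CSS code exactly when $\varepsilon=0$. Indeed, in a CSS code each $V_j$ is spanned by classes that lift to operators of pure $X$ or pure $Z$ type, and $\theta$ vanishes on these. In particular, for odd $p$ every mobile code is a CSS code up to a Clifford QCA.

\textbf{2.} The equivalences constructed here are Clifford circuits, so they are also equivalences of phases in the usual sense. We have shown that the listed phases are distinct only with respect to periodic Clifford circuits. For the nontriviality of three-dimensional Clifford QCA against general circuits, see \cite{Yang3D,KLH}. We have not bounded the circuit depth or the amount of coarse-graining.

\textbf{3.} Proposition \ref{prop:rigid} and Lemmas \ref{lem:orbits} and \ref{lem:reduce} do not assume mobility, so they apply to fracton codes. What is missing there is a normal form for $N$. Qudits of prime-power dimension are also not covered, because the Laurent polynomial ring over $\Z/p^r$ has infinite global dimension for $r\ge2$.

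\end{document}
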